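\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\def\e{\varepsilon}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\H{{\mathcal H}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\Cc{{\mathcal C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Amenability versus compact Kazhdan sets]
{Amenability versus compact Kazhdan sets in topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
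Pestov proved that an amenable SIN group with sufficiently many unitary representations is precompact if it has a finite Kazhdan set, and asked whether a compact Kazhdan set is enough. We show that it is. More generally, if a topological group with property $(T)$ is amenable and SIN modulo a solvable normal subgroup, then all its unitary representations are sums of finite-dimensional ones. Thus neither the unitary group of the hyperfinite $II_1$ factor nor the full group of the hyperfinite ergodic measure-preserving equivalence relation is a Kazhdan group. For finite Kazhdan sets Pestov's theorem is known to extend to skew-amenable groups. For compact ones it does not: we construct a non-compact closed subgroup of $S_\infty$ with property $(T)$ in which every finite set lies in a compact subgroup. This group is minimally almost periodic and has no finite Kazhdan set, so it is also a Polish counterexample to a conjecture of Bekka. A second example shows that the SIN property cannot be weakened to the existence of an open SIN subgroup.
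\end{abstract}

\maketitle

\section{Introduction}

An amenable locally compact group with property $(T)$ is compact (\cite{BdlHV}, Thm.~1.1.6). Pestov found the following counterpart of this fact for SIN groups, that is, groups in which the conjugation-invariant neighbourhoods form a basis at the identity. Recall that \emph{strong property $(T)$} means the existence of a finite Kazhdan set, while property $(T)$ only provides a compact one.

\begin{theorem}[Pestov \cite{P}, Thm.~1.2]\label{th:pestov}
An amenable SIN group with strong property $(T)$ and with a topologically faithful unitary representation is precompact.
\end{theorem}

Some hypothesis of SIN type is needed. The amenable Polish groups $U(\ell^2)$ and $S_\infty$ have finite Kazhdan sets (Bekka \cite{Bek3}, Tsankov \cite{Ts}), and every Roelcke precompact Polish group is Kazhdan (Ibarluc\'\i a \cite{I}). Juschenko and Schneider \cite{JS} observed that Pestov's argument covers all \emph{skew-amenable} groups, a class containing the amenable SIN groups. This is the most general form of Theorem~\ref{th:pestov} that we know of, and it still requires a finite Kazhdan set.

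Pestov asked whether property $(T)$ suffices in Theorem~\ref{th:pestov} (\cite{P}, Sect.~9). He obtained two partial results: amenable Kazhdan groups of unitary operators with the norm topology are maximally almost periodic, and $L^0(X,\mu;\T)$ is not Kazhdan. Ando and Matsuzawa \cite{AM2} later excluded property $(T)$ for the unitary groups of many $C^\ast$-algebras, again with the norm topology. We answer the question in the affirmative, and for a larger class of groups.

\begin{theorem}\label{th:main}
Let $G$ be a topological group with a closed solvable normal subgroup $S$, possibly trivial, such that $G/S$ is an amenable SIN group. If $G$ has property $(T)$, then every strongly continuous unitary representation of $G$ is an orthogonal sum of finite-dimensional ones. If in addition $G$ has a topologically faithful unitary representation, then $G$ is precompact.
\end{theorem}

The group $G$ itself need not be SIN, and $G/S$ is not required to have any non-trivial unitary representations. The case $S=G$ shows that a strongly closed solvable group of unitary operators has property $(T)$ only if it is compact. The case $S=\{e\}$ gives the following.

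\begin{corollary}\label{c:map}
An amenable, minimally almost periodic SIN group, for instance an extremely amenable SIN group, has property $(T)$ if and only if all its unitary representations are trivial.
\end{corollary}

Hence property $(T)$ fails in each of the following cases, left open in \cite{P}:
\begin{itemize}
\item the unitary group $U(R)_2$ of the hyperfinite $II_1$ factor, with the strong topology;
\item the full group $[\mathscr R]$ of the hyperfinite ergodic equivalence relation preserving a diffuse probability measure, with the uniform topology;
\item the group $L^0(X,\mu;K)$, where $\mu$ is diffuse and $K$ is any non-trivial compact metrizable group.
\end{itemize}

Subgroups of amenable SIN groups need not be amenable, so Theorem~\ref{th:main} does not apply to them. They are covered by a relative version.

\begin{theorem}\label{th:rel}
Let $G$ be an amenable SIN group with a topologically faithful unitary representation. Every subset of $G$ with relative property $(T)$ is precompact. In particular, every continuous homomorphism from a Kazhdan topological group to $G$ has precompact image.
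\end{theorem}

There are two natural ways of trying to merge the SIN case with the locally compact one. One may assume that $G$ is skew-amenable, as in \cite{JS}, or that $G$ is amenable and its left and right uniformities agree near the identity. Both attempts fail, even for Polish groups.

\begin{theorem}\label{th:examples}
There exist non-compact closed subgroups $G_1,G_2$ of $S_\infty$ which are amenable, minimally almost periodic, have property $(T)$, and satisfy the following.
\begin{enumerate}
\item Every finite subset of $G_1$ lies in a compact subgroup. Consequently, $G_1$ is skew-amenable and has no finite Kazhdan set.
\item The group $G_2$ has an open SIN subgroup.
\end{enumerate}
\end{theorem}

The first group settles one more question. Bekka conjectured that a Kazhdan group has a finite Kazhdan set whenever its Bohr compactification has one (\cite{Bek3}, p.~512). This holds for locally compact groups \cite{Bek3} and for Roelcke precompact Polish groups \cite{I}. Pestov gave a non-metrizable counterexample and asked for a Polish one (\cite{P}, Sect.~8). The group $G_1$ is such an example.

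\section{Some background on topological groups}

All topological groups are Hausdorff. A \emph{representation} is a strongly continuous unitary representation in a complex Hilbert space.

\subsection{Amenability and skew-amenability}
A bounded function $\varphi$ on $G$ is \emph{right uniformly continuous} if $\sup_x\abs{\varphi(vx)-\varphi(x)}\to0$ as $v\to e$, and \emph{left uniformly continuous} if $\sup_x\abs{\varphi(xv)-\varphi(x)}\to0$. The group $G$ is \emph{amenable} if the functions of the first kind carry a left-invariant mean, and \emph{skew-amenable} if those of the second kind do. A group containing an increasing chain of finite subgroups with dense union is amenable (see \cite{P}, Sect.~2).

\subsection{Precompactness and almost periodicity}
A set $X\subseteq G$ is \emph{precompact} if for every neighbourhood $V$ of $e$ there is a finite $F\subseteq G$ with $X\subseteq FV$. We use this notion only when $X=G$ or $G$ is SIN, so the side does not matter.

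A representation in $\H$ is \emph{topologically faithful} if it embeds $G$ as a topological subgroup into $U(\H)$ with the strong topology. Such a representation exists exactly when the representations of $G$ separate points and closed sets. Call a representation \emph{almost periodic} if it is an orthogonal sum of finite-dimensional ones. Its image then lies in a compact subgroup $\prod_iU(n_i)$ of $U(\H)$. So a group with a topologically faithful almost periodic representation is precompact.

A group is \emph{minimally almost periodic} if all its finite-dimensional representations are trivial. Extremely amenable groups are both amenable and minimally almost periodic.

\subsection{Property $(T)$ and its relative version}\label{ss:T}
A unit vector $\xi$ is \emph{$(Q,\e)$-invariant} for a representation $\pi$ if $\sup_{g\in Q}\norm{\pi_g\xi-\xi}<\e$. The pair $(Q,\e)$ is a \emph{Kazhdan pair} if every representation with such a vector has a non-zero invariant vector. Property $(T)$ means that there is a Kazhdan pair with $Q$ compact. It passes to quotients.

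Following Cornulier \cite{C}, we say that $X\subseteq G$ has \emph{relative property $(T)$} if for each $\delta>0$ there are a compact $Q\subseteq G$ and $\e>0$ such that, in every representation of $G$, all $(Q,\e)$-invariant unit vectors are $(X,\delta)$-invariant.

Let $(Q,\e)$ be a Kazhdan pair for a group $H$, and $\xi$ a $(Q,\delta\e/2)$-invariant unit vector. The component of $\xi$ orthogonal to the invariant vectors has norm less than $\delta/2$, so $\xi$ is $(H,\delta)$-invariant. Therefore the image of a Kazhdan group under a continuous homomorphism has relative property $(T)$ in the target.

\subsection{Trace class operators}
We write $\Cc_1(\H)$ and $\Cc_2(\H)$ for the trace class and the Hilbert--Schmidt class. A representation $\pi$ induces a continuous isometric action $g\cdot T=\pi_gT\pi_g^\ast$ on each of them, and the action on $\Cc_2(\H)$ is the representation $\pi\otimes\bar\pi$. A \emph{density operator} is a positive operator of trace one. For density operators the Powers--St\o rmer inequality (\cite{PS}, Lemma~4.1) reads
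\begin{equation}\label{eq:ps}
\norm{\rho^{1/2}-\sigma^{1/2}}_2^2\leq\norm{\rho-\sigma}_1.
\end{equation}
The rank one projection determined by a unit vector $\xi$ is denoted $p_\xi$. One has $\norm{p_\xi-p_\eta}_1\leq2\norm{\xi-\eta}$.

\section{Amenability versus property $(T)$ for SIN groups}

Say that a representation $\pi$ satisfies \emph{Reiter's condition} if for every compact $K\subseteq G$ and $\e>0$ there is a density operator $\rho$ with $\norm{g\cdot\rho-\rho}_1<\e$ for all $g\in K$. Bekka \cite{Bek1} showed that for locally compact groups this characterizes amenable representations. For general groups, amenability of $\pi$ gives the condition only for finite $K$, which is why Theorem~\ref{th:pestov} needs a finite Kazhdan set.

The next lemma is the argument of Bekka and Valette \cite{BV}, also used in \cite{P}.

\begin{lemma}\label{l:bv}
If $G$ has property $(T)$ and all non-zero representations of $G$ satisfy Reiter's condition, then all representations of $G$ are almost periodic.
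\end{lemma}

\begin{proof}
Let $\pi$ be a non-zero representation. Since $(g\cdot\rho)^{1/2}=g\cdot\rho^{1/2}$, Reiter's condition and \eqref{eq:ps} give $(Q,\e)$-invariant unit vectors in $\Cc_2(\H)$ for every compact $Q$ and $\e>0$. By property $(T)$, some non-zero $T\in\Cc_2(\H)$ commutes with $\pi(G)$. An eigenspace of $T^\ast T$ for a positive eigenvalue is a non-zero finite-dimensional subrepresentation.

Now, in an arbitrary representation, take a maximal orthogonal family of non-zero finite-dimensional subrepresentations. By the above, the orthogonal complement of its sum is zero.
\end{proof}

To obtain Reiter's condition we use Day's convexity argument. The point is to run it inside the convex hull of a single orbit, on which a SIN group acts equicontinuously.

\begin{theorem}\label{th:reiter}
Let $\pi$ be a representation of an amenable SIN group $G$, let $\xi$ be a unit vector, and let $C_\xi$ be the convex hull of $\{p_{\pi_x\xi}\colon x\in G\}$. For every precompact $K\subseteq G$ and $\e>0$ there is $\rho\in C_\xi$ with $\norm{g\cdot\rho-\rho}_1<\e$ for all $g\in K$.
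\end{theorem}

\begin{proof}
Choose a conjugation-invariant neighbourhood $V$ of $e$ on which $\norm{\pi_v\xi-\xi}<\e/4$. For $v\in V$ and $x\in G$,
\[\norm{v\cdot p_{\pi_x\xi}-p_{\pi_x\xi}}_1\leq2\norm{\pi_{vx}\xi-\pi_x\xi}=2\norm{\pi_{x^{-1}vx}\xi-\xi}<\e/2.\]
By convexity,
\begin{equation}\label{eq:equi}
\norm{v\cdot\rho-\rho}_1<\e/2\qquad\text{for all }v\in V,\ \rho\in C_\xi.
\end{equation}

Take a finite $F$ with $K\subseteq FV$. We claim that $0$ lies in the norm closure of the convex set
\[\{(f\cdot\rho-\rho)_{f\in F}\colon\rho\in C_\xi\}\subseteq\Cc_1(\H)^F.\]
If not, the Hahn--Banach theorem gives $b_f\in\B(\H)$, $f\in F$, such that $\operatorname{Re}\sum_f\Tr\bigl(b_f(f\cdot\rho-\rho)\bigr)\geq1$ for all $\rho\in C_\xi$. Put $\varphi_f(x)=\langle b_f\pi_x\xi,\pi_x\xi\rangle$. Taking $\rho=p_{\pi_x\xi}$, we get
\[\operatorname{Re}\sum_{f\in F}\bigl(\varphi_f(fx)-\varphi_f(x)\bigr)\geq1\qquad\text{for all }x\in G.\]
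The functions $\varphi_f$ are bounded and left uniformly continuous, hence right uniformly continuous because $G$ is SIN. Applying a left-invariant mean yields $0\geq1$. This proves the claim.

Choose $\rho\in C_\xi$ with $\norm{f\cdot\rho-\rho}_1<\e/2$ for all $f\in F$. If $g=fv$ with $f\in F$ and $v\in V$, then by \eqref{eq:equi}
\[\norm{g\cdot\rho-\rho}_1\leq\norm{v\cdot\rho-\rho}_1+\norm{f\cdot\rho-\rho}_1<\e.\qedhere\]
\end{proof}

Combining this with Lemma~\ref{l:bv}, we obtain the answer to Pestov's question, and with it Corollary~\ref{c:map}.

\begin{corollary}\label{c:sin}
Every representation of an amenable SIN group with property $(T)$ is almost periodic. If one of them is topologically faithful, the group is precompact. \qed
\end{corollary}

\begin{example}
The groups $U(R)_2$, $[\mathscr R]$ and $L^0(X,\mu;K)$ of the Introduction are SIN and extremely amenable (\cite{GP} for the first two, \cite{Gl} for the third). They act non-trivially on $L^2(R)$, $L^2(X,\mu)$ and $L^2(X,\mu;L^2(K))$ respectively. So none of them has property $(T)$.
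\end{example}

\begin{remark}
The faithful representation is needed for precompactness: the abelian groups of Herer and Christensen \cite{HC} have only trivial representations, and are therefore Kazhdan. The first assertion of Corollary~\ref{c:sin} has no such hypothesis. It contains Pestov's theorem on subgroups of $U(\H)$ with the norm topology, since these are SIN.
\end{remark}

In the relative version we use the fact that $\rho$ was found in $C_\xi$, so that $g\mapsto\Tr(\pi_g\rho)$ is an average of conjugates of one positive definite function. Ando and Matsuzawa \cite{AM1} used a similar averaging to embed amenable unitarily representable Polish SIN groups into finite von Neumann algebras.

\begin{proof}[Proof of Theorem~\ref{th:rel}]
Let $X$ have relative property $(T)$, and let $V$ be a conjugation-invariant neighbourhood of $e$. In a finite multiple $\pi$ of a topologically faithful representation there are a unit vector $\xi$ and $c>0$ such that $\norm{\pi_g\xi-\xi}\geq c$ for all $g\notin V$. If $\rho=\sum_it_ip_{\pi_{x_i}\xi}\in C_\xi$ and $T=\rho^{1/2}$, then
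\begin{equation}\label{eq:sep}
\norm{\pi_gT-T}_2^2=\sum_it_i\norm{\pi_{x_i^{-1}gx_i}\xi-\xi}^2\geq c^2\qquad\text{for all }g\notin V.
\end{equation}
By Theorem~\ref{th:reiter}, inequality \eqref{eq:ps}, and relative property $(T)$ applied to $\pi\otimes\bar\pi$, we can choose $\rho\in C_\xi$ so that
\[\norm{\pi_xT-T\pi_x}_2=\norm{x\cdot T-T}_2<c/4\qquad\text{for all }x\in X.\]
Let $q$ be the range projection of $T$, which has finite rank. Since $(1-q)T=0$, we have $\norm{(1-q)\pi_xT}_2<c/4$ for $x\in X$. The operators $q\pi_xT$ form a bounded subset of the finite-dimensional space $q\B(\H)q$. Hence there is a finite $F\subseteq X$ such that for every $x\in X$ some $f\in F$ satisfies $\norm{q\pi_xT-q\pi_fT}_2<c/2$. Then
\[\norm{\pi_{f^{-1}x}T-T}_2=\norm{\pi_xT-\pi_fT}_2<c,\]
and $f^{-1}x\in V$ by \eqref{eq:sep}. Thus $X\subseteq FV$. The assertion on homomorphisms follows from Subs.~\ref{ss:T}.
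\end{proof}

\section{Solvable normal subgroups versus property $(T)$}

The automorphism group of a von Neumann algebra $P$ carries the \emph{$u$-topology}, the coarsest one making the maps $\alpha\mapsto\omega\circ\alpha$, $\omega\in P_\ast$, norm continuous. We use Haagerup's theorem (\cite{H}, Sect.~3): the canonical implementation is an isomorphism of topological groups from $\Aut(P)$ onto a closed subgroup of the unitary group of the standard Hilbert space $L^2(P)$, taken with the strong topology.

\begin{theorem}\label{th:abelian}
Let $A$ be an abelian normal subgroup of a topological group $G$. Suppose that every representation of $G$ which is trivial on $A$ is almost periodic. Then every non-zero representation $\pi$ of $G$ satisfies Reiter's condition.
\end{theorem}

\begin{proof}
Put $P=\pi(A)'$. As $A$ is abelian, $Z=\pi(A)''$ is the centre of $P$. As $A$ is normal, $\alpha_g(b)=\pi_gb\pi_g^\ast$ defines a homomorphism $\alpha\colon G\to\Aut(P)$, which is trivial on $A$. It is continuous, because $G$ acts continuously on $\Cc_1(\H)$ and $P_\ast$ is a quotient of $\Cc_1(\H)$. The resulting representation of $G$ in $L^2(P)$ is almost periodic by hypothesis. By Haagerup's theorem, the closure $L$ of $\alpha(G)$ in $\Aut(P)$ is a compact group.

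Averaging a normal state of $P$ over $L$ gives an $L$-invariant normal state. Extend it to a normal state of $\B(\H)$, with density operator $\rho$. Then for all $g\in G$,
\begin{equation}\label{eq:perp}
g\cdot\rho-\rho\in P_\perp:=\{T\in\Cc_1(\H)\colon\Tr(Tb)=0\text{ for all }b\in P\}.
\end{equation}

Let $Z_0$ be the real vector space of those self-adjoint $z\in Z$ whose $L$-orbit spans a finite-dimensional space. It is ultraweakly dense in the self-adjoint part of $Z$. Indeed, let $\omega\in P_\ast$ be hermitian and vanish on $Z_0$, and let $z=z^\ast\in Z$. For every real-valued representative function $f$ on $L$, the ultraweak integral $\int_Lf(l)\,l(z)\,dl$ lies in $Z_0$. So the continuous function $l\mapsto\omega(l(z))$ is orthogonal to all such $f$. By the Peter--Weyl theorem it vanishes, and $\omega(z)=0$.

It follows that an operator commutes with all $e^{iw}$, $w\in Z_0$, if and only if it belongs to $Z'=P$. By the Hahn--Banach theorem, the space
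\[\mathcal D=\operatorname{span}\{e^{iw}Te^{-iw}-T\colon w\in Z_0,\ T\in\Cc_1(\H)\}\]
is norm dense in $P_\perp$.

Let $K\subseteq G$ be compact and $\e>0$. By \eqref{eq:perp}, the set $\{g\cdot\rho-\rho\colon g\in K\}$ is a norm compact subset of $P_\perp$. So there are $D_1,\dots,D_s\in\mathcal D$ such that each of its points is at distance less than $\e/2$ from some $D_j$. Choose a non-zero finite-dimensional $L$-invariant subspace $E\subseteq Z_0$ containing the finitely many $w$ used to write $D_1,\dots,D_s$. Let $\lambda_t$ be the normalized Lebesgue measure on the ball $\{z\in E\colon\norm z\leq t\}$ of the operator norm, and put
\[\Phi_t(T)=\int_Ee^{iz}Te^{-iz}\,d\lambda_t(z),\qquad T\in\Cc_1(\H).\]
The map $\Phi_t$ is a linear contraction which preserves density operators. Each $\alpha_g$ restricts to a linear isometry of $E$, and so preserves $\lambda_t$. Hence $\Phi_t$ commutes with the action of $G$. Since $Z$ is commutative, for $w\in E$ we have
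\[\norm{\Phi_t(e^{iw}Te^{-iw}-T)}_1\leq\norm{\delta_w\ast\lambda_t-\lambda_t}\,\norm T_1,\]
and the total variation norm on the right tends to $0$ as $t\to\infty$. Fix $t$ with $\norm{\Phi_t(D_j)}_1<\e/2$ for all $j$. Then for all $g\in K$,
\[\norm{g\cdot\Phi_t(\rho)-\Phi_t(\rho)}_1=\norm{\Phi_t(g\cdot\rho-\rho)}_1<\e.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $S=S_0\supseteq S_1\supseteq\dots\supseteq S_r=\{e\}$ be the closures of the terms of the derived series of $S$. They are normal in $G$, the groups $S_i/S_{i+1}$ are abelian, and every $G/S_i$ has property $(T)$. All representations of $G/S_0$ are almost periodic by Corollary~\ref{c:sin}. If this holds for $G/S_i$, it holds for $G/S_{i+1}$, by Theorem~\ref{th:abelian} with $A=S_i/S_{i+1}$ followed by Lemma~\ref{l:bv}. So it holds for $G$. If one of the representations is topologically faithful, $G$ is precompact.
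\end{proof}

\section{Amenable Polish groups with property $(T)$ from finite algebras}

Both groups of Theorem~\ref{th:examples} are completions of the same increasing union of finite special linear groups. As in \cite{P}, Sect.~8, the compact Kazhdan set is assembled from finite sets with a common Kazhdan constant.

\subsection{The algebra}
Let $\F$ be the field with five elements. Define finite full matrix algebras $\A_n$ recursively by $\A_0=\F$ and
\[d_n=1+n^2\dim\A_{n-1},\qquad E_n=\Lambda(\F^{d_n}),\qquad\A_n=\A_{n-1}\otimes\End(E_n),\]
where $\Lambda$ denotes the exterior algebra. Note that $d_n\geq2$. Identify $\A_{n-1}$ with $\A_{n-1}\otimes1$, and put $\A=\bigcup_n\A_n$.

For $\omega\in E_n$, let $\ell(\omega)\in\End(E_n)$ be left exterior multiplication by $\omega$. Let $r_n\in\End(E_n)$ send $e_1\wedge\dots\wedge e_{d_n}$ to $1$ and annihilate all lower degrees. Put
\[V_n=\F r_n+\ell(\F^{d_n})\subseteq\End(E_n).\]
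We write $\langle W\rangle$ for the unital algebra generated by $W$.

\begin{lemma}\label{l:ext}
\textup{(a)} $1\notin V_n$ and $\langle V_n\rangle=\End(E_n)$.

\textup{(b)} If $W\subseteq V_n$ is a subspace with $\dim W<d_n$, then $r_n\langle W\rangle r_n=0$.
\end{lemma}

\begin{proof}
(a) In the standard basis $(e_I)$ of $E_n$, all elements of $V_n$ have zero diagonal. The operator $\ell(e_I)\,r_n\,\ell(e_{J^c})$ sends $e_J$ to $\pm e_I$ and kills the other basis vectors.

(b) We have $W\subseteq\F r_n+\ell(W')$ for a proper subspace $W'$ of $\F^{d_n}$. The subspace $\Lambda(W')$ contains the range of $r_n$, is invariant under $\ell(W')$, and is annihilated by $r_n$.
\end{proof}

For $1\leq k\leq n$ define subspaces of $\A_n$ by
\[J_n^k=\A_{n-k}\otimes r_{n-k+1}\otimes\dots\otimes r_{n-1}\otimes V_n,\]
and put $J_n^k=0$ for $k>n$. These spaces decrease as $k$ grows, and $J_n^k$ is an $\A_{n-k}$-bimodule. The extreme cases are
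\[J_n^1=\A_{n-1}\otimes V_n\qquad\text{and}\qquad X_n:=J_n^n=r_1\otimes\dots\otimes r_{n-1}\otimes V_n.\]
The model is an adding machine whose $n$-th digit is the degree in $E_n$: an element of $X_n$ resets the first $n-1$ digits, provided they are all maximal, and changes the $n$-th one.

Since $\A_{n-1}$ is simple, $\A_{n-1}X_n\A_{n-1}$ spans $J_n^1$. By Lemma~\ref{l:ext}(a) and induction, the subspace
\[Y_n=\F1+X_1+\dots+X_n\]
generates the ring $\A_n$. Moreover $J_n^1\cap\A_{n-1}=0$. Looking at the last non-zero term of a sum, we deduce
\begin{equation}\label{eq:haus}
\A_{k-1}\cap\sum_{n\geq k}J_n^1=0\qquad(k\geq1).
\end{equation}

\subsection{The completions}
Call a decreasing sequence $O_1\supseteq O_2\supseteq\cdots$ of non-unital subrings of $\A$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\bigcap_kO_k=0$;
\item[(A2)] for all $a\in\A$ and $k$ there is $l$ with $aO_l\cup O_la\subseteq O_k$;
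\item[(A3)] each $O_k$ contains $X_n$ for all sufficiently large $n$.
\end{itemize}
By (A1) and (A2), the $O_k$ form a basis at zero for a metrizable ring topology on the countable ring $\A$. The completion $\hat\A$ is a Polish ring, and the closures $\hat O_k$ are open subrings forming a basis at zero.

Identify $GL_3(\hat\A)$ with the closed subset $\{(g,h)\colon gh=hg=1\}$ of $\Mat_3(\hat\A)^2$. It becomes a Polish group, with a basis at the identity consisting of the open subgroups
\[U_k=\{g\colon g-1\in\Mat_3(\hat O_k),\ g^{-1}-1\in\Mat_3(\hat O_k)\}.\]
Let $\Gamma_n$ be the group generated by the elementary matrices $e_{ij}(a)$, $a\in\A_n$, $i\neq j$. If $\A_n\cong\Mat_N(\F)$, then $\Gamma_n\cong SL_{3N}(\F)$. The group \emph{associated with} $(O_k)$ is the closure of $\bigcup_n\Gamma_n$ in $GL_3(\hat\A)$.

\subsection{A uniform Kazhdan constant}
The following lemma is an instance of the angle criterion of Dymara and Januszkiewicz \cite{DJ}, in the form applied to elementary groups by Ershov and Jaikin-Zapirain \cite{EJ}. We include the proof to make clear that the constant does not depend on $n$.

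\begin{lemma}\label{l:angle}
Put $K_1=e_{12}(Y_n)$, $K_2=e_{23}(Y_n)$, $K_3=e_{31}(Y_n)$. In a representation of $\Gamma_n$, let $\Pi_n$ be the projection onto the invariant vectors. If a unit vector $\xi$ is $(K_1\cup K_2\cup K_3,\frac1{10})$-invariant, then $\norm{\Pi_n\xi}^2\geq\frac7{10}$.
\end{lemma}

\begin{proof}
The $K_i$ are elementary abelian $5$-groups. They generate $\Gamma_n$, because $[e_{ij}(a),e_{jk}(b)]=e_{ik}(ab)$ for distinct $i,j,k$, and $Y_n$ contains $1$ and generates $\A_n$. Let $P_i$ be the projection onto the $K_i$-invariant vectors, $D_i=1-P_i$, and $c=1/\sqrt5$. We claim that
\begin{equation}\label{eq:angle}
(D_i+D_j)^2\geq(1-c)(D_i+D_j)\qquad(i\neq j).
\end{equation}

It suffices to check this in an irreducible representation $\sigma$ of the finite group generated by $K_i$ and $K_j$. Commutators in this group are central, so $\sigma_x\sigma_y=\beta(x,y)\sigma_y\sigma_x$ for a bicharacter $\beta$ on $K_i\times K_j$. If $\beta=1$, then $P_i$ and $P_j$ commute and \eqref{eq:angle} is clear. Otherwise the subgroup $\{y\in K_j\colon\beta(\cdot,y)=1\}$ has index at least $5$. For $y$ outside it $P_i\sigma_yP_i=0$, since
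\[P_i\sigma_yP_i=P_i\sigma_x\sigma_yP_i=\beta(x,y)P_i\sigma_yP_i\qquad(x\in K_i).\]
Averaging over $y\in K_j$ gives $\norm{P_iP_jP_i}\leq1/5$. Hence $\norm{P_i+P_j}\leq1+\norm{P_iP_j}\leq1+c$. So $D_i+D_j\geq1-c$, and \eqref{eq:angle} follows.

Put $\Delta=D_1+D_2+D_3$. Summing \eqref{eq:angle} over the three pairs gives $\Delta^2+\Delta\geq2(1-c)\Delta$, so $\Delta^2\geq(1-2c)\Delta\geq\frac1{10}\Delta$. The kernel of $\Delta$ is the range of $\Pi_n$, and therefore $\Delta\geq\frac1{10}(1-\Pi_n)$. Finally, $\langle\Delta\xi,\xi\rangle=\sum_i\norm{\xi-P_i\xi}^2\leq\frac3{100}$.
\end{proof}

\begin{proposition}\label{p:assoc}
The group $G$ associated with an admissible sequence is isomorphic to a closed subgroup of $S_\infty$. It is amenable, minimally almost periodic, non-compact, and has property $(T)$.
\end{proposition}

\begin{proof}
The group $G$ is Polish. Its action on the countable set $\bigsqcup_kG/(G\cap U_k)$ is a topological embedding into $S_\infty$, necessarily with closed image. In particular, $G$ has a topologically faithful representation. It is amenable because the finite groups $\Gamma_n$ have dense union.

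A non-trivial homomorphic image of $\Gamma_n\cong SL_{3N}(\F)$ maps onto the simple group $PSL_{3N}(\F)$, so its abelian normal subgroups have index at least $\abs{PSL_{3N}(\F)}$. By Jordan's theorem, a finite subgroup of $U(d)$ has an abelian normal subgroup of index bounded in terms of $d$. Thus a $d$-dimensional representation of $G$ is trivial on $\Gamma_n$ for all large $n$, and hence on $G$. Being non-trivial and minimally almost periodic, $G$ is not compact.

By (A3), the set $\bigcup_nY_n$ has finite image in each $\A/O_k$, so its closure $Y$ in $\hat\A$ is compact. Hence $Q=e_{12}(Y)\cup e_{23}(Y)\cup e_{31}(Y)$ is a compact subset of $G$. Let $\xi$ be a $(Q,\frac1{10})$-invariant unit vector in a representation of $G$. The projections $\Pi_n$ decrease strongly to the projection $\Pi$ onto the $G$-invariant vectors, and $\norm{\Pi\xi}^2\geq\frac7{10}$ by Lemma~\ref{l:angle}. So $(Q,\frac1{10})$ is a Kazhdan pair.
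\end{proof}

\section{Skew-amenable Polish group with property $(T)$}

We choose the topology so that finitely many elements of $\hat\A$ involve only a small subspace of $V_n$ for large $n$, to which Lemma~\ref{l:ext}(b) applies. The guiding analogy is with Golod's infinite-dimensional algebras whose subalgebras with few generators are all nilpotent. Put
\[B_k=\sum_{n\geq k}J_n^k,\]
and let $O_k$ be the non-unital subring generated by $B_{k+1}$.

\begin{lemma}\label{l:key}
Let $2\leq k\leq n$ and $m=n-k+1$. Let $\Sigma$ be a unital subring of $\A_m$ with $(1\otimes r_m)\Sigma(1\otimes r_m)=0$. Then a product of elements of $\Sigma\cup J_{m+1}^k\cup\dots\cup J_n^k$, at least one of which is taken from $J_n^k$, lies in $J_n^{k-1}$.
\end{lemma}

\begin{proof}
If $m<j\leq n$, then $j-k<m<j$. So either $J_j^k=0$, or the $m$-th tensor factor of $J_j^k$ is $r_m$. Therefore $J_i^k\,\Sigma\,J_j^k=0$ whenever $m<i,j\leq n$. Thus a product with two or more factors taken from $J_{m+1}^k\cup\dots\cup J_n^k$ vanishes. If there is only one such factor, the product lies in $\A_mJ_n^k\A_m\subseteq J_n^{k-1}$.
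\end{proof}

\begin{lemma}\label{l:adm}
One has $B_{k+1}\subseteq O_k\subseteq B_k$, and the sequence $(O_k)$ is admissible.
\end{lemma}

\begin{proof}
Fix $k\geq2$. We show by induction on $n\geq k$ that a product $u_1\cdots u_t$ with $u_i\in J_{n_i}^k$ and $\max_in_i=n$ lies in $J_n^{k-1}$. Put $m=n-k+1<n$, and let $\Sigma$ be the unital ring generated by the spaces $J_j^k$, $j\leq m$. If $m<k$, then $\Sigma=\F1$. In general, the induction hypothesis gives
\[\Sigma\subseteq\F1+\sum_{j\leq m}J_j^{k-1}\subseteq\A_{m-1}\otimes(\F1+V_m).\]
Since $d_m\geq2$, Lemma~\ref{l:ext}(b) gives $r_m^2=0$ and $r_mvr_m=0$ for each $v\in V_m$. So Lemma~\ref{l:key} applies and completes the induction. We conclude that $O_{k-1}\subseteq B_{k-1}$ for all $k\geq2$.

It remains to check (A1)--(A3), and we may do so for the sequence $(B_k)$. Condition (A1) follows from \eqref{eq:haus}. If $a\in\A_m$ and $n\geq k+m$, then $J_n^k$ is stable under multiplication by $a$ on both sides. Thus $aB_{k+m}\cup B_{k+m}a\subseteq B_k$, which is (A2). Finally, $X_n\subseteq J_n^k\subseteq B_k$ for $n\geq k$.
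\end{proof}

\begin{proposition}\label{p:compact}
In the completion $\hat\A$ with respect to $(O_k)$, every finite subset lies in a compact unital subring.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_s\in\hat\A$. The subgroups $B_k$ form a basis at zero in $\A$. Taking successive differences of a rapidly convergent sequence from $\A$, we can write
\[y_i=a_i+\sum_{k\geq1}b_{i,k},\qquad a_i\in\A,\quad b_{i,k}\in B_k.\]
Write each $b_{i,k}$ as a finite sum $\sum_{n\geq k}b_{i,k,n}$ with $b_{i,k,n}\in J_n^k$, and call $n$ the \emph{level} of $b_{i,k,n}$. Let $\mathcal T\subseteq\A$ be the unital ring generated by all the $a_i$ and $b_{i,k,n}$. Its closure contains $y_1,\dots,y_s$. It suffices to show that $\mathcal T$ has finite image in $\A/B_{l-1}$ for every $l\geq2$.

Fix $l$. Choose $N\geq s$ so that all $a_i$ lie in $\A_N$, and $b_{i,k,n}=0$ whenever $k<l$ and $n>N$. Then every generator of level $j>N$ lies in $J_j^l$.

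Consider a product of generators in which the highest level is $n\geq N+l$, and put $m=n-l+1>N$. There are at most $sm\leq m^2$ generators of level $m$, and they lie in $\A_{m-1}\otimes V_m$. Expanding them in a basis of $\A_{m-1}$, we see that they all lie in $\A_{m-1}\otimes W$ for a subspace $W\subseteq V_m$ with
\[\dim W\leq m^2\dim\A_{m-1}<d_m.\]
The ring $\Sigma=\A_{m-1}\otimes\langle W\rangle$ contains the $a_i$ and all generators of level at most $m$. By Lemma~\ref{l:ext}(b) it satisfies the hypothesis of Lemma~\ref{l:key}, with $l$ in place of $k$. So our product lies in $J_n^{l-1}\subseteq B_{l-1}$.

All other products of generators lie in the finite ring $\A_{N+l}$. Hence $\mathcal T\subseteq\A_{N+l}+B_{l-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples} for $G_1$]
Let $G_1$ be the group associated with $(O_k)$. In view of Proposition~\ref{p:assoc}, only assertion (1) remains to be proved.

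Let $F\subseteq G_1$ be finite. By Proposition~\ref{p:compact}, the entries of the matrices in $F\cup F^{-1}$ lie in a compact unital subring $\mathcal T$ of $\hat\A$. The group $GL_3(\mathcal T)$ is compact, being identified with a closed subset of $\Mat_3(\mathcal T)^2$. So $C_F=G_1\cap GL_3(\mathcal T)$ is a compact subgroup containing $F$.

The Haar measure of $C_F$ defines a mean on all bounded continuous functions on $G_1$, invariant under left translations by $F$. A weak$^\ast$ cluster point of these means, as $F$ increases, is left-invariant. In particular, $G_1$ is skew-amenable.

Finally, let $U$ be a proper open subgroup of $G_1$. It has infinite index, because $G_1$ is minimally almost periodic. So $\ell^2(G_1/U)$ has no non-zero invariant vector. But the indicator function of the finite set $C_FU/U$ is fixed by $F$. Hence $F$ is not a Kazhdan set.
\end{proof}

\section{Amenable Kazhdan group with an open SIN subgroup}

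Call the elements of $X_n$ \emph{letters of level $n$}. A \emph{word} is a product $x_1\cdots x_t$ with $x_i\in X_{n_i}$ and $t\geq0$, and its \emph{weight} is $\sum_i(n_i-2)$. For $k\geq1$, let $O'_k$ be the linear span of the words of weight at least $k$. Clearly
\begin{equation}\label{eq:filt}
O'_jO'_k\subseteq O'_{j+k}.
\end{equation}

\begin{lemma}
The sequence $(O'_k)$ is admissible.
\end{lemma}

\begin{proof}
The $O'_k$ are subrings by \eqref{eq:filt}. Words span $\A$ and weights add, which gives (A2). Also $X_n\subseteq O'_k$ for $n\geq k+2$, which gives (A3).

To prove (A1), consider a non-empty word which is non-zero in $\A$, and let $n$ be the highest level of its letters. For $1\leq m\leq n$, let $q_m+1$ be the number of its letters of level at least $m$. The $m$-th tensor factor of a letter is $r_m$, an element of $V_m$, or $1$, according as its level is greater than, equal to, or less than $m$. Since $r_m^2=0$ and $r_mV_mr_m=0$, any two letters of level greater than $m$ are separated by at least two letters of level $m$. Therefore $q_m\geq3q_{m+1}$ for $m<n$. The weight of the word equals
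\[\sum_{m=1}^n(q_m+1)-2(q_1+1)=n-2-q_1+\sum_{m=2}^nq_m\leq n-2-\frac{q_1}2.\]
If $q_n\geq1$, then $q_1\geq3^{n-1}$ and the weight is negative. So if the weight is at least $k\geq1$, then $n\geq k+2$ and the word has exactly one letter of level $n$. Such a word lies in $J_n^1$. Hence $O'_k\subseteq\sum_{n\geq k}J_n^1$, and (A1) follows from \eqref{eq:haus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples} for $G_2$]
Let $G_2$ be the group associated with $(O'_k)$, and apply Proposition~\ref{p:assoc}. By \eqref{eq:filt}, each $\hat O'_k$ is a two-sided ideal of $\hat O'_1$. The identity $ghg^{-1}-1=g(h-1)g^{-1}$ then shows that each $U_k$ is normal in $U_1$. So the open subgroup $G_2\cap U_1$ has a basis at the identity consisting of normal subgroups, and is SIN.
\end{proof}

\section{Remaining question marks}

We do not know whether Theorem~\ref{th:main} holds for every group with a finite normal series whose factors are amenable SIN groups. The proof of Theorem~\ref{th:abelian} depends on the commutativity of $A$. Nor have we decided whether $G_2$ is skew-amenable, or whether it has a finite Kazhdan set; by \cite{JS}, at most one of the two holds.

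In the table, m.a.p.\ means minimally almost periodic. In the first three rows the last column was marked as open in \cite{P}, and the other entries were known.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Group & amenable & skew-amenable & SIN & m.a.p. & strong $(T)$ & $(T)$\\
\hline\hline
$U(R)_2$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\times$ & $\times$\\ \hline
$[\mathscr R]$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\times$ & $\times$\\ \hline
$L^0(X,\mu;K)$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\times$ & $\times$\\ \hline
$G_1$ & $\checkmark$ & $\checkmark$ & $\times$ & $\checkmark$ & $\times$ & $\checkmark$\\ \hline
$G_2$ & $\checkmark$ & ? & $\times$ & $\checkmark$ & ? & $\checkmark$\\ \hline
\end{tabular}
\end{center}
\medskip

\begin{thebibliography}{99}

\bibitem{AM1} H. Ando and Y. Matsuzawa, \emph{On Polish groups of finite type}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 389--408.

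\bibitem{AM2} H. Ando and Y. Matsuzawa, \emph{Polish groups of unitaries}, arXiv:1906.05477.

\bibitem{Bek1} M.E.B. Bekka, \emph{Amenable unitary representations of locally compact groups}, Invent. Math. \textbf{100} (1990), 383--401.

\bibitem{Bek3} M.B. Bekka, \emph{Kazhdan's property $(T)$ for the unitary group of a separable Hilbert space}, Geom. Funct. Anal. \textbf{13} (2003), 509--520.

\bibitem{BdlHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property $(T)$}, New Mathematical Monographs \textbf{11}, Cambridge University Press, 2008.

\bibitem{BV} M.E.B. Bekka and A. Valette, \emph{Kazhdan's property $(T)$ and amenable representations}, Math. Z. \textbf{212} (1993), 293--299.

\bibitem{C} Y. de Cornulier, \emph{Relative Kazhdan property}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 301--333.

\bibitem{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. \textbf{150} (2002), 579--627.

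\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Property $(T)$ for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010), 303--347.

\bibitem{GP} T. Giordano and V. Pestov, \emph{Some extremely amenable groups related to operator algebras and ergodic theory}, J. Inst. Math. Jussieu \textbf{6} (2007), 279--315.

\bibitem{Gl} E. Glasner, \emph{On minimal actions of Polish groups}, Topology Appl. \textbf{85} (1998), 119--125.

\bibitem{H} U. Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. \textbf{37} (1975), 271--283.

\bibitem{HC} W. Herer and J.P.R. Christensen, \emph{On the existence of pathological submeasures and the construction of exotic topological groups}, Math. Ann. \textbf{213} (1975), 203--210.

\bibitem{I} T. Ibarluc\'\i a, \emph{Infinite-dimensional Polish groups and Property $(T)$}, Invent. Math. \textbf{223} (2021), 725--757.

\bibitem{JS} K. Juschenko and F.M. Schneider, \emph{Skew-amenability of topological groups}, arXiv:2012.09504.

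\bibitem{P} V.G. Pestov, \emph{Amenability versus property $(T)$ for non-locally compact topological groups}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7417--7436; arXiv:1512.01572.

\bibitem{PS} R.T. Powers and E. St\o rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem{Ts} T. Tsankov, \emph{Unitary representations of oligomorphic groups}, Geom. Funct. Anal. \textbf{22} (2012), 528--555.

\end{thebibliography}

\end{document}
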